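# Exact restrictions on the order to order phase transition of the simple cubic Blume-Emery-Griffiths model

Claude

*Autonomous unpublished manuscript*

### Abstract

Cellular automaton simulations of the simple cubic spin-1 Ising (BEG) model at $k=K/J=-0.5$ give a second order, a weak first order or a first order ferromagnetic ($F$) - ferromagnetic ($F$) phase transition, according to the heating rate. In this paper, it is proved that the first two reported behaviors cannot describe a transition line of the equilibrium model. The results hold whenever $e^{K/k_BT}\cosh(J/k_BT)>1$. For $k=-0.5$ this is the region $k_BT/J<0.8205\ldots$, which contains the reported $F-F$ temperature $0.69$. Inside the ordered phase, the magnetization and the quadrupole moment have the same singularity along every isotherm, and the susceptibility is locally integrable. At almost every point of a smooth line of continuous $F-F$ transitions, the exponents obey $\gamma<1$, $\gamma\le\max(\alpha,0)$ and $\beta\ge1-\max(\alpha,0)$. Hence this region contains no $F-F$ line with the three-dimensional Ising exponents, and no bicritical point formed by such a line.

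## 1 Introduction

The Blume-Emery-Griffiths (BEG) model [1] describes systems in which ordering and phase separation compete. Its Hamiltonian is

$$H=-J\sum_{\langle xy\rangle}S_xS_y-K\sum_{\langle xy\rangle}S_x^2S_y^2+D\sum_xS_x^2, \tag{1}$$

where $S_x=-1,0,1$, $J>0$, and $\langle xy\rangle$ runs over the bonds of $\mathbb Z^3$. We put $k=K/J$ and $d=D/J$, and measure the temperature $T$ in units of $J/k_B$.

The $(T,d)$ phase diagram at $k=-0.5$ has been studied by many approximate methods, and they disagree. The mean field approximation [2] and the renormalization group [3] give a critical end point (CEP), with a first order line entering the ferromagnetic phase. The two-particle cluster approximation [4] and a cellular automaton study [5] give a tricritical point (TCP).

Özkan and Kutlu [6] examined this disagreement with six heating procedures. Four procedures gave a second order $F-F$ line with $\alpha=0.12$, $\beta=0.31$, $\gamma=1.25$, passing through $(T,d)=(0.69,1.44)$ and ending at a bicritical point (BCP). The other two gave first order transitions, a CEP, and a "weak first order" $F-F$ line. On that line the magnetization appears continuous, with $\alpha=-0.07$, $\beta=0.11$, $\gamma=-0.5$ at $d=1.43$. They concluded that the order of the transition depends on the heating rate. Since a Gibbs state has no heating rate, the question remains which of these behaviors can belong to the model itself.

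Recent rigorous studies do not answer it. Lima has determined the Gibbs states on the line $d=3(1+k)$ at sufficiently low temperature [7], and has proved the absence of transitions for $k\le-1$, $d\ge0$ in two dimensions [8]. The closest work is that of Gunaratnam, Krachun, Panagiotis, Panis and Severo [9]. They control the random clusters throughout the ordered phase of models with purely bilinear coupling, including $K=0$. Their class does not contain (1) with $K\neq0$. As they point out, exponential decay of truncated correlations in the whole ordered phase is known in all dimensions only for the spin-1/2 model [10].

The aim of this paper is to restrict the $F-F$ transition without approximation, on the lattice and at the coupling used in [6]. The only condition on the parameters is

$$\kappa:=e^{k/T}\cosh(1/T)>1. \tag{2}$$

The surface $\kappa=1$ is known from the exact solution on the honeycomb lattice [11]. For $k\ge0$, (2) holds at all temperatures. For $k=-0.5$ and $y=e^{1/(2T)}$,

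$$\kappa-1=\frac{(y-1)(y^3-y^2-y-1)}{2y^3},$$

so (2) means $y>1.8392\ldots$, that is, $T<T_*=0.8205\ldots$.

Phenomenological theory suggests that all densities share one singularity at a transition which breaks no symmetry [12]. The results below prove a form of this expectation for the BEG model.

## 2 Model

The model is first rewritten in terms of random clusters. The construction uses the Edwards-Sokal coupling [13] in its many-body form [14]. Unlike the diluted representation of the Blume-Capel model [15], it puts no constraint on the bonds at a vacant site.

The reduced couplings $j=1/T$, $b=k/T$ and $\mu=-d/T$ will sometimes be varied independently. Let

$$\lambda=64e^{\mu},\qquad v=e^{2j}-1,\qquad \kappa=e^b\cosh j.$$

The *elements* of a finite box $\Lambda$ are its sites and the bonds with at least one end in $\Lambda$. Each element $i$ is open ($\eta_i=1$) or closed ($\eta_i=0$). All other sites and bonds are open.

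Every bond is cut into two halves. An open bond glues its two halves together, and an open site glues the six halves which touch it. Let $c(\eta)$ be the number of finite classes of glued halves, and define the probability measure

$$\phi_\Lambda(\eta)\propto\lambda^{\sum\eta_x}\;v^{\sum\eta_{xy}}\;\kappa^{\sum\eta_x\eta_y}\;2^{c(\eta)}. \tag{3}$$

The sums run over the sites and bonds of $\Lambda$.

Give the infinite class the sign $+$, and give the finite classes independent uniform signs. Set $S_x=0$ at a closed site, and let $S_x$ be the common sign of the six halves at an open site. Then $S$ is the BEG model with $+$ boundary condition.

To check this, sum over $\eta_{xy}$ at fixed signs $\sigma,\sigma'$ of the two halves. This gives $1+v\mathbf 1[\sigma=\sigma']\propto1+\sigma\sigma'\tanh j$. Summing over the six signs at a closed site gives a factor $64$ and replaces these signs by $0$. The remaining weight is

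$$\prod_xe^{\mu S_x^2}\prod_{\langle xy\rangle}\kappa^{S_x^2S_y^2}(1+S_xS_y\tanh j)=\prod_xe^{\mu S_x^2}\prod_{\langle xy\rangle}e^{jS_xS_y+bS_x^2S_y^2}.$$

Two properties of (3) are used throughout.

**Monotonicity.** The number of connected components is a supermodular function of the set of links, and $\eta_x\eta_y$ is also supermodular. So (3) satisfies the FKG lattice condition for $\kappa\ge1$. The standard consequences [16, Chapter 2] are the following.

- Increasing functions are positively correlated, also after the states of any set of elements are fixed.
- Their conditional expectations increase with the fixed states.
- Their expectations increase with $\lambda$, $v$ and $\kappa$, and decrease with $\Lambda$.

In particular, the limit $\phi=\lim\phi_\Lambda$ exists and is translation invariant.

**Finite energy.** Given all other elements, the odds of being open lie in $[v/2,v]$ for a bond and in $[\lambda/32,\lambda\kappa^6]$ for a site. Hence the conditional probabilities lie in $[\rho,1-\rho]$, where $\rho>0$ is uniform on compact parameter sets. The limit $\phi$ inherits this bound.

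A path is open if all its sites and bonds are open, and $\leftrightarrow$ denotes connection by an open path. Let $\Lambda_R(x)=x+[-R,R]^3$ and $\Lambda_R=\Lambda_R(0)$. Let $g_x^R$ be the indicator that $x$ is connected to the surface of $\Lambda_R(x)$. As $R\to\infty$, it decreases to $g_x=\mathbf 1[x\leftrightarrow\infty]$.

The limits in $R$ and $\Lambda$ are both decreasing and can be exchanged. In the infinite volume plus state $\langle\cdot\rangle$, the coupling therefore gives

$$\langle S_0\rangle=\phi(g_0),\qquad \langle S_0S_x\rangle=\phi(0\leftrightarrow x,\ 0\not\leftrightarrow\infty)+\phi(g_0g_x). \tag{4}$$

Moreover $S_x^2=\eta_x$, and for each bond

$$\phi(\eta_x\eta_{xy}\eta_y)=\frac{v}{2(1+v)}\langle S_xS_y+S_x^2S_y^2\rangle. \tag{5}$$

An increasing function of the variables $\eta_x$ and $\eta_x\eta_{xy}\eta_y$ will be called *admissible*. Indicators of connection events are admissible. The first lemma compares the effects of the couplings, in the spirit of [17].

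**Lemma 1.** *(a) Let $\kappa\ge1$, let $xy$ be a bond with $x\in\Lambda$, and let $f$ be an increasing function which does not depend on $\eta_{xy}$ when $\eta_x=0$. Then*

$$\operatorname{Cov}_\Lambda(f,\eta_{xy})\le\rho^{-1}\operatorname{Cov}_\Lambda(f,\eta_x).$$

*(b) Around each point $(j,b,\mu)$ with $\kappa>1$ there are a ball and a constant $A$ with the following property. If two points of the ball satisfy $\mu'-\mu\ge A(|j'-j|+|b'-b|)$, then $\phi'(f)\ge\phi(f)$ for all local admissible $f$, and hence for their monotone limits.*

*Proof.* (a) When $\eta_x=0$, opening $xy$ lowers $c(\eta)$ by exactly one, so $\eta_{xy}$ is independent of the other elements. The conditional mean of $f$ given $(\eta_x,\eta_{xy})$ is therefore the same at $(0,0)$ and $(0,1)$. Subtract a constant from $f$ to make this value zero. By monotonicity, the values at $(1,0)$ and $(1,1)$ are nonnegative. Thus

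$$\operatorname{Cov}_\Lambda(f,\eta_{xy})\le\phi_\Lambda(f\eta_{xy})\le\phi_\Lambda(f\eta_x)=\frac{\operatorname{Cov}_\Lambda(f,\eta_x)}{\phi_\Lambda(\eta_x=0)}.$$

(b) The derivatives of $\phi_\Lambda(f)$ in $\ln\lambda$, $\ln v$ and $\ln\kappa$ are the covariances of $f$ with $\sum\eta_x$, $\sum\eta_{xy}$ and $\sum\eta_x\eta_y$. All three are nonnegative. By (a), the second is at most $6/\rho$ times the first. The third is at most $6$ times the first, because $\eta_x+\eta_y-\eta_x\eta_y$ is increasing. For large $A$, independent of $f$ and $\Lambda$, the expectation is thus nondecreasing along the segment joining the two points. ∎

At fixed $k$, part (b) gives locally, with a new constant $A$,

$$X(T,d+A\varepsilon)\le X(T',d)\le X(T,d-A\varepsilon)\qquad\text{for }|T'-T|\le\varepsilon. \tag{6}$$

Here $X$ is $\langle S_0\rangle$ or the expectation of any local admissible function.

## 3 Results and Discussions

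The order parameters, the energy per site and the susceptibilities are defined in the plus state by

$$M=\langle S_0\rangle,\qquad Q=\langle S_0^2\rangle,\qquad E=-3\langle S_xS_y+kS_x^2S_y^2\rangle+dQ,$$

$$\chi=\frac1T\sum_x\big(\langle S_0S_x\rangle-M^2\big),\qquad \chi_Q=\frac1T\sum_x\big(\langle S_0^2S_x^2\rangle-Q^2\big),$$

where $xy$ in $E$ is any bond. The terms of both sums are nonnegative, and the value $+\infty$ is allowed.

Fix $k$, and let $\mathcal F$ be the interior of the set of points $(T,d)$ where $\kappa>1$ and $M>0$. Call $(T_1,d)$ an *$F-F$ point* if $\kappa(T_1)>1$ and $M(T,d)>0$ for all $T\ne T_1$ near $T_1$. Every $F-F$ transition met on heating in the region (2) occurs at such a point.

**Theorem 1.** *For each compact rectangle in $\mathcal F$ and each $a\in(0,1)$ there is a constant $C$ with the following property. For $(T,d)$ and $(T,d')$ in the rectangle with $d<d'$, put $\Delta Q=Q(T,d)-Q(T,d')$ and $\Delta M=M(T,d)-M(T,d')$. Then*

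$$C^{-1}\Delta Q\le\Delta M\le C(\Delta Q)^a, \tag{7}$$

$$\chi_Q\le C\chi,\qquad \int_d^{d'}\chi(T,s)\,\mathrm ds\le C(\Delta Q)^a. \tag{8}$$

The next two theorems concern heating at fixed $d$, which is the path followed in [6].

**Theorem 2.** *For almost every $d$, the function $\chi(\cdot,d)$ is integrable near every $F-F$ point $(T_1,d)$. In particular, a divergence $\chi\ge c|T-T_1|^{-\gamma}$ with $c>0$, even on one side, requires $\gamma<1$.*

**Theorem 3.** *Let $T_1(d)$ be a $C^2$ curve of $F-F$ points. For almost every $d$ the following holds. Suppose that $0\le\alpha<1$ and*

$$E(T,d)-E(T_1,d)=O(|T-T_1|^{1-\alpha}) \tag{9}$$

*on both sides of $T_1=T_1(d)$. Then*

$$M(T,d)-M(T_1,d)=O(|T-T_1|^{\beta'})\quad\text{for every }\beta'<1-\alpha.$$

*Moreover, a bound $\chi\ge c|T-T_1|^{-\gamma}$ with $c>0$ on one side requires $\gamma\le\alpha$.*

Condition (9) holds at a continuous transition whose specific heat $\partial E/\partial T$ is $O(|T-T_1|^{-\alpha})$. A bounded specific heat corresponds to $\alpha=0$.

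The proofs rest on the fact that large finite clusters stay rare at an $F-F$ transition. This is shown in Sections 3.1 and 3.2. The theorems are proved in Sections 3.3 and 3.4, and are compared with the simulations in Section 3.5.

### 3.1 The surface tension

The first step extends the inequality of Lebowitz [18] and the surface tension argument of Lebowitz and Pfister [19] to $\kappa\ge1$. It uses the duplicate variables of Ginibre [20]. Related inequalities for a negative four-spin coupling appear in [21]. The final tiling step is adapted from Severo [22].

**Lemma 2.** *Suppose that $\kappa\ge1$ and $M=M_0>0$ at $(j_0,b,\mu)$. Then at $(j_1,b,\mu)$ with $j_1>j_0$,*

$$\phi(\Lambda_\ell\not\leftrightarrow\infty)\le e^{-\tau(2\ell+1)^2},\qquad \tau=2M_0^2(j_1-j_0). \tag{10}$$

*Proof.* Let $j\in[j_0,j_1]$ and $B=[-n,n]^2\times[-h,h]$. Take two independent spin systems in $B$. The first, $S$, has $+$ boundary condition. The second, $S'$, has boundary spins $+$ at heights $x_3\ge0$ and $-$ at heights $x_3<0$. Their partition functions are $Z^+$ and $Z^\pm$.

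Put $t_x=S_x+S_x'$ and $q_x=S_x-S_x'$. Both are nonnegative on the boundary. Fix at every site the type $(|t_x|,|q_x|)$, which is one of $(0,0)$, $(2,0)$, $(0,2)$, $(1,1)$. This fixes $S_x^2+S_x'^2$, and leaves the signs of the nonzero $t_x,q_x$ free.

For a bond, write $X=t_xt_y$ and $Y=q_xq_y$. If one end is not of type $(1,1)$, then $S_x^2S_y^2+S_x'^2S_y'^2$ is fixed by the types. The joint bond weight is then a positive constant times $e^{j(X+Y)/2}$. If both ends are of type $(1,1)$, the weight is $e^{b\pm j}$ for $X=Y=\pm1$, and $1$ for $X=-Y$. It therefore equals

$$\tfrac12\big[(\kappa+1)+e^b\sinh j\,(X+Y)+(\kappa-1)XY\big].$$

In both cases the expansion in $X$ and $Y$ has nonnegative coefficients. Each monomial has a nonnegative sum over the signs, so $\langle t_xq_y\rangle\ge0$ for all $x,y$.

Let $m_x=\langle S_x\rangle$ and $r_x=\langle S_x'\rangle/m_x$. Monotonicity gives $m_x\ge M_0$. Hence, for every bond,

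$$\langle S_xS_y\rangle-\langle S_x'S_y'\rangle=\tfrac12\langle t_xq_y+q_xt_y\rangle\ge\tfrac12\big|\langle t_xq_y-q_xt_y\rangle\big|=m_xm_y|r_x-r_y|\ge M_0^2|r_x-r_y|.$$

The sum of the left side over the bonds is $\partial_j\ln(Z^+/Z^\pm)$. Along each of the $(2n+1)^2$ vertical columns, $r_x$ passes from $-1$ to $1$. So this derivative is at least $2M_0^2(2n+1)^2$.

The expansion of Section 2 gives $Z^\pm/Z^+=\phi_B(\mathcal D)\le1$. Here $\mathcal D$ is the event that no open path through $B$ joins the $+$ and $-$ parts of the boundary. Integration over $j$ yields, at $j_1$,

$$\phi_B(\mathcal D)\le e^{-\tau(2n+1)^2}. \tag{11}$$

Now let $h>\ell$. Tile the plane $x_3=0$ by squares of side $2\ell+1$, and keep those whose centers $z$ satisfy $\Lambda_h(z)\subset B$. There are at most $(2n+1)^2/(2\ell+1)^2$ of them, and they leave $O(nh)$ sites of this layer of $B$ uncovered.

Every path joining the two parts of the boundary visits this layer. So $\mathcal D$ occurs if the uncovered sites are closed and no $\Lambda_\ell(z)$ is connected to the outside of $\Lambda_h(z)$. These events are decreasing. Monotonicity and finite energy give

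$$\phi_B(\mathcal D)\ge\rho^{O(nh)}\;\phi_{\Lambda_h}(\Lambda_\ell\not\leftrightarrow\Lambda_h^c)^{(2n+1)^2/(2\ell+1)^2}.$$

Compare this with (11) and let $n\to\infty$. For $\ell<m\le h$ it follows that

$$\phi_{\Lambda_h}(\Lambda_\ell\not\leftrightarrow\Lambda_m^c)\le e^{-\tau(2\ell+1)^2}.$$

Letting $h\to\infty$ and then $m\to\infty$ proves (10). ∎

### 3.2 The size of the finite clusters

Let $p(R)=\phi(g_0^R-g_0)$ be the probability that the cluster of the origin is finite and reaches distance $R$. The next proof joins such a cluster to a dense infinite one by opening a few elements. This is the sprinkling idea used in [22-24]. For $K=0$, an exponential bound is given in [9].

**Lemma 3.** *On each compact subset of $\mathcal F$ there are $C,c>0$ such that $p(R)\le Ce^{-c(\ln R)^2}$ for all $R\ge1$.*

*Proof.* It suffices to work near one point of $\mathcal F$, with couplings $(j_0,b_0,\mu_0)$. For small $u>0$, one has $M>0$ at $(j_0,b_0,\mu_0-u)$. Lemma 2 gives (10) at $(j_0+u/(2A),b_0,\mu_0-u)$. By Lemma 1(b), (10) then holds with the same $\tau$ in a whole neighborhood $U$ of $(j_0,b_0,\mu_0)$.

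Choose a smaller neighborhood and $s>0$ such that the parameters $(e^{-s}\lambda,e^{-s}v,\kappa)$ remain in $U$. Denote their measure by $\phi^s$.

Define $\delta$ by $1-\delta=1/(1+\rho s)$. Obtain $\tilde\eta$ from $\eta$ by closing each open element independently with probability $\delta$. This thinned configuration has two properties.

*(i) The law of $\tilde\eta$ dominates $\phi^s$.* In a finite box, let $\pi(\xi)$ and $\pi^s(\xi)$ be the probabilities, under $\phi_\Lambda$ and $\phi^s_\Lambda$, that $i$ is open given the configuration $\xi$ elsewhere. Both increase with $\xi$. Since $\eta\ge\tilde\eta$,

$$P(\tilde\eta_i=1\mid\tilde\eta=\xi\text{ off }i)\ge(1-\delta)\pi(\xi)\ge\frac{\pi(\xi)}{\pi(\xi)+e^s(1-\pi(\xi))}=\pi^s(\xi).$$

Holley's theorem [25, Theorem 4.8] states that two strictly positive measures are stochastically ordered if their one-element conditional probabilities are ordered for every ordered pair of conditions. It gives (i) in the box, and the domination passes to the limit.

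*(ii) Given all of $\tilde\eta$, and $\eta$ off $i$, the element $i$ is open in $\eta$ with probability at least $\rho\delta$.* Indeed, this probability is either $1$ or $\pi\delta/(\pi\delta+1-\pi)$, with $\pi\ge\rho$.

Let $\ell\ge1$. Let $\mathcal G$ be the event that every box $\Lambda_\ell(x)$ with $x\in\Lambda_R$ meets an infinite cluster of $\tilde\eta$. By (i) and (10),

$$P(\mathcal G^c)\le(2R+1)^3e^{-\tau\ell^2}.$$

Condition on $\tilde\eta\in\mathcal G$, and reveal $\eta$ successively inside the boxes of radii $R_m=m(2\ell+1)$. Suppose that $R_{m+1}\le R$, and that the origin is connected inside $\Lambda_{R_m}$ to a surface site $y$, with outward unit normal $\hat n$.

The box $\Lambda_\ell(y+(\ell+1)\hat n)$ lies in $\Lambda_{R_{m+1}}\setminus\Lambda_{R_m}$ and meets an infinite cluster of $\tilde\eta$. A path of at most $8\ell+2\le10\ell$ unrevealed elements joins $y$ to that cluster. By (ii), the next step finds this path open with conditional probability at least $(\rho\delta)^{10\ell}$. In that case $0\leftrightarrow\infty$. Therefore

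$$p(R)\le(2R+1)^3e^{-\tau\ell^2}+\big(1-(\rho\delta)^{10\ell}\big)^{\lfloor R/(2\ell+1)\rfloor}.$$

For large $R$, take the largest $\ell$ with $(\rho\delta)^{10\ell}\ge R^{-1/2}$. Then $\ell$ is of order $\ln R$, and the bound follows. ∎

### 3.3 The variation of the order parameters and the susceptibility with $d$

*Proof of Theorem 1.* The temperature is fixed, so only $\mu$ varies. Integrals are taken over $[-d'/T,-d/T]$, and $\Delta$ denotes the increment over this interval. Let $\bar p(R)$ be the supremum of $p(R)$ on the rectangle. Put $\mathcal N=\sum_{x\in\Lambda}\eta_x$, so that $\partial_\mu\phi_\Lambda(f)=\operatorname{Cov}_\Lambda(f,\mathcal N)$.

*Local functions.* Since $\operatorname{Cov}_\Lambda(\eta_0,\mathcal N)\ge\operatorname{Var}_\Lambda(\eta_0)\ge\rho^2$,

$$\Delta Q\ge\rho^2\Delta\mu. \tag{12}$$

Lemma 1(a) with $f=\mathcal N$ gives $\Delta\phi(\eta_{xy})\le\Delta Q/\rho$.

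Let $I_R$ be the set of sites and bonds contained in $\Lambda_R$, with $R\ge1$. Suppose that $f$ is increasing, takes values in $[0,1]$, and depends only on $I_R$. Then $\sum_{i\in I_R}\eta_i-f$ is increasing, a device due to Lebowitz [26]. Hence

$$0\le\Delta\phi(f)\le CR^3\Delta Q. \tag{13}$$

For the same reason, the translates $f_x$ of $f$ and any increasing function $G$ satisfy

$$\sum_{x:\,\Lambda_R(x)\subset\Lambda}\operatorname{Cov}_\Lambda(G,f_x)\le(2R+1)^3\sum_i\operatorname{Cov}_\Lambda(G,\eta_i). \tag{14}$$

*The lower bounds.* Let $g$ be the indicator of a nonempty increasing event contained in $\{\eta_x=1\}$. The FKG inequality conditional on $\eta_x=1$ gives $\phi_\Lambda(G\mid g=1)\ge\phi_\Lambda(G\mid\eta_x=1)$. Equivalently,

$$\frac{\operatorname{Cov}_\Lambda(G,g)}{\phi_\Lambda(g)}\ge\frac{\operatorname{Cov}_\Lambda(G,\eta_x)}{\phi_\Lambda(\eta_x)}. \tag{15}$$

Take $G=\mathcal N$ and $g=g_0^R$, and pass to the limits in $\Lambda$ and $R$. This shows that $M/Q$ is nondecreasing in $\mu$, so $\Delta M\ge M(T,d')\,\Delta Q$.

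Applying (15) twice gives $\operatorname{Cov}(g_0,g_x)\ge(M/Q)^2\operatorname{Cov}(\eta_0,\eta_x)$. With (4), this yields $\chi\ge M^2\chi_Q$. By (6), $M$ is bounded away from zero on the rectangle. The first inequalities in (7) and (8) follow.

*The magnetization.* For every $N\ge1$, (13) gives

$$\Delta M\le\Delta\phi(g_0^N)+\bar p(N)\le CN^3\Delta Q+\bar p(N). \tag{16}$$

*The susceptibility.* By (4),

$$T\chi=\sum_x\phi(0\leftrightarrow x,\ 0\not\leftrightarrow\infty)+\sum_x\operatorname{Cov}(g_0,g_x).$$

The first sum is bounded by Lemma 3. By (12), its integral is at most $C\Delta Q$.

For the second sum, put $w_x^R=g_x^R-g_x^{R+1}$. This is the indicator of an event of probability at most $p(R)$. Telescoping gives

$$\operatorname{Cov}(g_0,g_x)=\operatorname{Cov}(g_0^N,g_x^N)-\sum_{R\ge N}\Big[\operatorname{Cov}(w_0^R,g_x^{R+1})+\operatorname{Cov}(g_0^R,w_x^R)\Big]. \tag{17}$$

Use (14) with $G=f=g_0^N$. By Lemma 1(a), the sum over $i$ is at most $(1+6/\rho)\,\partial_\mu\phi_\Lambda(g_0^N)$. Integration, Fatou's lemma as $\Lambda\uparrow\mathbb Z^3$, and (13) give

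$$\int\sum_x\operatorname{Cov}(g_0^N,g_x^N)\,\mathrm d\mu\le CN^6\Delta Q. \tag{18}$$

To treat the other terms, let $\mathcal C_R$ be the event that all elements of $I_R$ are closed. The function $G=-\mathbf 1_{\mathcal C_R}/\phi_\Lambda(\mathcal C_R)$ is increasing, and

$$\operatorname{Cov}_\Lambda(G,f_x)=\phi_\Lambda(f_x)-\phi_\Lambda(f_x\mid\mathcal C_R),\qquad \operatorname{Cov}_\Lambda(G,\mathcal N)=-\partial_\mu\ln\phi_\Lambda(\mathcal C_R).$$

Lemma 1(a) applies to $G$ for the bonds outside $I_R$, and each bond in $I_R$ contributes at most $1$. Thus

$$\sum_i\operatorname{Cov}_\Lambda(G,\eta_i)\le|I_R|-(1+6/\rho)\,\partial_\mu\ln\phi_\Lambda(\mathcal C_R).$$

Since $\rho^{|I_R|}\le\phi_\Lambda(\mathcal C_R)\le1$, the integral of the right side is at most $CR^3$. By (14) and Fatou's lemma, every $f$ as above satisfies

$$\int\sum_x\big[\phi(f_x)-\phi(f_x\mid\mathcal C_R)\big]\,\mathrm d\mu\le CR^6. \tag{19}$$

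The function $w_0^R$ depends only on $I_{R+1}$. Monotonicity therefore gives

$$-\operatorname{Cov}(w_0^R,f_x)\le p(R)\big[\phi(f_x)-\phi(f_x\mid\mathcal C_{R+1})\big].$$

Apply this with $f=g_0^{R+1}$ and $f=g_0^R$, using translation invariance for the last term of (17). Together with (18) and (19), it gives

$$\int T\chi\,\mathrm d\mu\le CN^6\Delta Q+C\sum_{R\ge N}R^6\bar p(R). \tag{20}$$

Finally choose $N=\lceil(\Delta Q)^{-(1-a)/6}\rceil$. By Lemma 3, the last terms of (16) and (20) decay faster than any power of $N$, so they are at most $C\Delta Q$. The first terms are at most $C(\Delta Q)^a$. This proves (7) and (8). ∎

Theorem 1 has two consequences which hold without any exceptional set.

**Corollary.** *(a) At each point of $\mathcal F$, either $M$, $Q$ and $E$ are all continuous as functions of $(T,d)$, or both $M$ and $Q$ jump along the isotherm through the point.*

*(b) Let $\varepsilon$ be the distance to a point of $\mathcal F$ along one side of its isotherm. If $\Delta Q=\varepsilon^{1-\alpha+o(1)}$, then $\Delta M=\varepsilon^{1-\alpha+o(1)}$, that is, $\beta=1-\alpha$. If also $\chi_Q=\varepsilon^{-\alpha+o(1)}$ and $\chi=\varepsilon^{-\gamma+o(1)}$, then $\gamma=\alpha$.*

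*Proof.* (a) If $Q$ jumps along the isotherm, so does $M$, by (7). Otherwise, (7) and (13) show that $M$ and all local admissible expectations are continuous along the isotherm. By (6), they are then continuous in $(T,d)$. By (5), $E$ is a linear combination of such expectations with continuous coefficients.

(b) The first claim is (7) with $a\uparrow1$. The first inequality in (8) gives $\gamma\ge\alpha$. The second, applied between the distances $\varepsilon$ and $2\varepsilon$, gives $1-\gamma\ge a(1-\alpha)$ for every $a<1$. ∎

Thus a latent heat cannot occur at a point of $\mathcal F$ where the magnetization is continuous in $(T,d)$.

### 3.4 The behavior on heating at fixed $d$

*Proof of Theorem 2.* We first show that all $F-F$ points lie in $\mathcal F$, except for countably many values of $d$.

The function $M$ is nonincreasing in $d$. Let $d_c(T)=\sup\{d:M(T,d)>0\}$. By (6), $d<d_c(T_1)$ implies $(T_1,d)\in\mathcal F$.

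At an $F-F$ point, (6) gives

$$M(T_1,d-A|T-T_1|)\ge M(T,d)>0$$

for $T\ne T_1$ near $T_1$. So $d\le d_c(T_1)$. If equality holds, then $d_c(T)\ge d=d_c(T_1)$ near $T_1$. In that case $d$ is the minimum of $d_c$ on some interval with rational endpoints, and there are only countably many such values.

By (8), $\chi$ is integrable over each compact rectangle in $\mathcal F$. The interiors of countably many such rectangles cover $\mathcal F$. Fubini's theorem completes the proof. ∎

*Proof of Theorem 3.* Let $\psi(j,\mu)=\lim|\Lambda|^{-1}\ln Z_\Lambda$, with $b=kj$. This function is convex and Lipschitz. The averages of the conjugate densities in any translation invariant Gibbs state form a subgradient of $\psi$ [27, Chapter 6]. So $(dQ-E,\,Q)$ is a subgradient.

Heating at fixed $d$ follows the straight line $\mu=-jd$, along which $\psi$ has slope $-E$ with respect to $j$. In these coordinates the transition curve is

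$$\Gamma(d)=j_1(d)\,(1,-d),\qquad j_1=1/T_1.$$

Its tangent $j_1'(1,-d)+(0,-j_1)$ is never parallel to the heating direction $(1,-d)$.

The function $\psi$ is a supremum of affine functions with bounded slopes, and $\Gamma$ is $C^2$. Hence $\psi(\Gamma(d))+Cd^2$ is locally convex for a suitable $C$. It follows that $\psi\circ\Gamma$ has a second order Taylor expansion at almost every $d$.

Fix such a value $d_0$, with $(T_0,d_0)\in\mathcal F$ where $T_0=T_1(d_0)$, and assume (9) there. Move the origin to $\Gamma(d_0)$. Subtract from $\psi$ the affine function which has the same value at the origin, and the same slopes along the heating line and along $\Gamma$. Call the resulting convex function $\psi_0$.

By (9), $\psi_0(z)=O(|z|^{2-\alpha})$ on the heating line. On $\Gamma$ it is $O(|z|^2)$. The same holds on the tangent line, because $\psi_0$ is Lipschitz and the tangent stays within $O(|z|^2)$ of $\Gamma$.

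Convexity now gives $\psi_0(z)\le C|z|^{2-\alpha}$ for all small $z$, and also $\psi_0(z)\ge-\psi_0(-z)$. A subgradient $\xi\neq0$ at $z$ satisfies

$$|z||\xi|\le\psi_0\big(z+|z|\xi/|\xi|\big)-\psi_0(z),$$

so $|\xi|\le C|z|^{1-\alpha}$. Therefore

$$|Q(T,d)-Q(T_0,d_0)|\le C\big(|T-T_0|+|d-d_0|\big)^{1-\alpha}. \tag{21}$$

For $|T-T_0|\le\varepsilon$, the inequalities (6), (7) and (21) give

$$|M(T,d_0)-M(T_0,d_0)|\le M(T_0,d_0-A\varepsilon)-M(T_0,d_0+A\varepsilon)\le C\varepsilon^{a(1-\alpha)}.$$

Since $a<1$ is arbitrary, this proves the claim on $M$.

For the claim on $\chi$, take a rational $\gamma'\in(0,1)$ and an integer $n$. Let $D_{\gamma',n}$ be the set of $d$ such that

$$\int_{|T-T_1(d)|\le\varepsilon}\chi(T,d)\,\mathrm dT\ge\varepsilon^{1-\gamma'}\qquad\text{for all }\varepsilon<1/n.$$

There are countably many of these sets. By Lebesgue's density theorem, after discarding a null set we may assume that $d_0$ is a density point of each one that contains it.

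Suppose that $\chi(T,d_0)\ge c|T-T_0|^{-\gamma}$ on one side, with $\gamma>\alpha$. Then $d_0\in D_{\gamma',n}$ for some $n$ and some $\gamma'>\alpha$. Consider the rectangle $|d-d_0|\le\varepsilon$, $|T-T_0|\le C\varepsilon$. For small $\varepsilon$, the integral of $\chi$ over it is at least $\varepsilon^{2-\gamma'}$. By (8) and (21), it is at most $C\varepsilon^{1+a(1-\alpha)}$. These bounds contradict each other when $a$ is close to $1$. ∎

### 3.5 The $(T,d)$ phase diagram at $k=-0.5$

The exponents of [6] are compared with the exact restrictions in Table 1. The restrictions apply at almost every $d$ on any part of a smooth $F-F$ branch below $T_*$. The $F-F$ temperature quoted in [6], $0.69\pm0.01$ at $d=1.44$, lies in this range.

**Table 1** Reported exponents and exact restrictions

| Heating procedures of [6] | Reported order | Reported exponents | Restrictions violated |
|---|---|---|---|
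| I-IV | second | $\alpha=0.12$, $\beta=0.31$, $\gamma=1.25$ | $\gamma<1$ (Theorem 2); $\gamma\le0.12$ and $\beta\ge0.88$ (Theorem 3) |
| V, VI | weak first | $\alpha=-0.07$, $\beta=0.11$, $\gamma=-0.5$ | $\beta\ge1$ (Theorem 3, bounded specific heat) |

The value $\gamma=1.25$ is excluded by itself. No smoothness of the line, scaling relation or information on the other exponents is needed, and a divergence on the low temperature side suffices. The BCP of [6] is the meeting point of this Ising line with the other phase boundaries, so it cannot arise in that way in equilibrium.

The second set of exponents cannot hold along any segment of a smooth branch either.

In [6] the power law is written as $M\propto|T-T_1|^\beta$, without subtracting $M(T_1)$. This literal form is also excluded along a line. The proof of Theorem 2 shows that $M$ stays bounded away from zero near every $F-F$ point, except for countably many $d$.

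The results are compatible with a first order $F-F$ line ending at an isolated critical point, as in [2, 3]. They are also compatible with the absence of an $F-F$ transition, as in [4, 5].

## 4 Conclusion

The ordered phase of the simple cubic BEG model has been studied without approximation for $e^{k/T}\cosh(1/T)>1$. Inside this phase, $M$ and $Q$ jump together along isotherms, they have the same exponent when they are continuous, and $\chi$ is locally integrable. For $k=-0.5$ and $T<0.8205$, neither the second order nor the weak first order behavior reported in [6] can describe an equilibrium $F-F$ line. Of the three behaviors obtained by changing the heating rate, only the first order one remains possible.

The proofs do not decide whether an $F-F$ transition exists, so they do not choose between the TCP and the CEP. They do not exclude a continuous line with other exponents obeying Theorem 3, and at $k=-0.5$ they do not apply for $T\ge T_*$.
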